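\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6.3in, 8.9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}

\title{Subspace Designs and Rank Condensers over\\ Every Finite Field by Concatenation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subspace design is a list of subspaces of $\FF_q^k$ whose average intersection with any low-dimensional subspace $W$ is small. Cohen, Doron and Goldgraber recently gave explicit designs over all finite fields, with $O(q^3k/\gamma^5)$ members of codimension at most $r$, whose average intersection with each nonzero $W$ of dimension at most $r$ has dimension below $(1/q+\gamma)\dim W$. Their proof uses Parvaresh--Vardy codes on a tower of algebraic curves.

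We give a short, elementary proof of their theorem. It uses no curves, and the only nontrivial result it quotes is the Schwartz--Zippel lemma with multiplicities. It also lowers the size to $O(k/\gamma^4)$, with no dependence on $q$.

The construction is a concatenation. Folded Reed--Solomon maps reduce the ambient dimension to about $r\log k$. After that, either $r$ is small enough for a greedy search to finish in polynomial time, or it is large enough to pay for a direct descent from an extension field.
\end{abstract}

\section{Introduction}

Linear-algebraic pseudorandomness asks for short, explicit lists of linear maps that act on every low-dimensional subspace roughly as random maps would. Such lists are used in list decoding \cite{GX13}, identity testing \cite{FS12} and dimension expansion \cite{FG15}. Over large fields they come from polynomials. Over a fixed field there are too few evaluation points, and recent work \cite{GRSZ26,CDG26} obtains more of them from algebraic curves. We show that the main theorem of \cite{CDG26} can be proved with polynomials alone.

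\paragraph{Subspace designs.} The following notion goes back to Guruswami and Xing \cite{GX13}.

\begin{definition}[Subspace design]
A list $\cH=(H_1,\ldots,H_n)$ of subspaces of $\FF_q^k$ is a (strong) \emph{$(r,A)$ subspace design} if $\sum_i\dim(W\cap H_i)\le A$ for each $r$-dimensional $W\le\FF_q^k$.
\end{definition}

We study the extremal case, in which each $H_i$ has codimension at most $r$. As in \cite{CDG26}, \emph{explicit} means computable deterministically in time $\poly(k,q,n)$.

Guruswami and Kopparty \cite{GK16} constructed nearly optimal designs for $q>k$. Guruswami, Xing and Yuan \cite{GXY18} reached smaller fields at the price of a factor $\log_qk$ in $A$. Goyal, Guruswami and Hsieh \cite{GGH26} handled every field using expanders, with codimension $\poly(r)q^{r^2}$. For codimension $r$, Guo, Raj, Shangguan and Zhang \cite{GRSZ26} obtained $A=O(rk)$ for infinitely many $k$ over non-prime fields of size at least $\poly(r)$. Finally, Cohen, Doron and Goldgraber \cite[Theorem~1.2 and Corollary~4.7]{CDG26} removed the restrictions on the field. They proved the following statement with $n=O(q^3k/\gamma^5)$ and $A=O(q^3rk/\gamma^5)$.

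\begin{theorem}\label{thm:main}
For every prime power $q$, every $0<\gamma<1$ and all $1\le r\le k$, there is an explicit list $\cH$ of $n=\Theta(k/\gamma^4)$ subspaces of $\FF_q^k$, of codimension at most $r$, such that
\[
 \Ex_{H\in\cH}\dim(W\cap H)<\Bigl(\frac1q+\gamma\Bigr)\dim W
\]
for all $W\le\FF_q^k$ with $1\le\dim W\le r$. In particular, $\cH$ is an $(r,A)$ subspace design with $A=(1/q+\gamma)rn=O(rk/\gamma^4)$. The implied constants are absolute.
\end{theorem}

The proof in \cite{CDG26} descends the Garcia--Stichtenoth tower to $\FF_q$, counts its places of a given degree, computes its Riemann--Roch spaces, and constructs a place of large prime degree, with a separate argument in characteristic two. We need none of these steps. In exchange, one part of our construction is a polynomial-time search rather than a formula. We also do not recover the constant in the separate bound $A=6rk$ that \cite[Theorem~3.8]{CDG26} gives for square $q$.

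\paragraph{Rank condensers, rank extractors and blocking sets.} The applications in \cite{CDG26} follow from Theorem~\ref{thm:main} and inherit its smaller size. We state the resulting bounds in Section~\ref{sec:applications}.

\subsection{Proof technique}\label{sec:technique}

We build linear maps $\FF_q^k\to\FF_q^r$ that preserve most of the dimension of $W$ on average, and take their kernels. In this overview $q$ and $\gamma$ are constants, so the goal is $O(k)$ maps.

\paragraph{Reducing the ambient dimension.} Group the coordinates into symbols of an extension field $K$ of degree $\ell=O(\log k)$, and apply the folded Reed--Solomon maps of \cite{GK16}. This gives $O(k/k_1)$ maps into a space of dimension $k_1=O(r\log k)$. Their guarantee concerns $K$-subspaces, and replacing $W$ by its $K$-span would lose a factor $\ell$. A supermodularity argument shows that nothing is lost. It therefore suffices to find $O(k_1)$ maps for dimension $k_1$.

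\paragraph{Small rank.} If $k_1>r^4$, then $r=O(\log^{1/3}k)$. A second reduction brings the dimension down to $k_2=O(r\log\log k)$. There are now only $\poly(k)$ matrices of size $r\times k_2$, and only $\poly(k)$ test subspaces, so we can pick the maps greedily.

\paragraph{Large rank.} If $k_1\le r^4$, we use folded Reed--Solomon maps with exactly $r$ outputs, over a field of size $\poly(r)$. Only $O(k_1/r)$ of them are needed, which leaves a factor $r$ to spend on returning to $\FF_q$. Passing through a subfield of size $\Theta(r)$ costs just this factor.

\paragraph{Sources of the ideas.} The outline is Forney's code concatenation \cite{For66}. Expanding extension-field symbols into coordinates appears for designs and condensers in \cite{GK16,FG15}. Lemma~\ref{lem:frs} is from \cite{GK16} (see also \cite{FS12}), and Lemma~\ref{lem:rank} is essentially \cite[Lemma~4.1]{CDG26}; we prove both. Lemma~\ref{lem:subfield} is a special case of the discrete Brascamp--Lieb inequality of \cite{CDKSY13}, in the entropic form that \cite{BCDZ26} applied to subspace designs. We prove it directly by a standard uncrossing argument. The greedy search is the method of pessimistic estimators \cite{Rag88}, used for linear codes in \cite{PR11}. Reducing the field by evaluating polynomial representatives appears in \cite{TU12} and in Bshouty's testers \cite{Bsh14}, and the affine-linear version in Lemma~\ref{lem:descent}(ii) is the second evaluation of \cite{CDG26}. Our contribution is to fit these tools together so that the two ranges of $r$ meet and no logarithmic factor remains.

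\section{Preliminaries}

The integer $r\ge1$ is fixed throughout, and $m\ge2$ is an integer accuracy parameter. A \emph{family} is a finite nonempty list, with repetitions allowed, and expectations over a family are uniform. Every field we use has size $\poly(k,q,m)$, so its arithmetic, bases and multiplicative generators can be found by exhaustive search.

\begin{definition}[Loss]
A family $\cE$ of linear maps $\FF^k\to\FF^t$ has \emph{loss $\eps$} over $\FF$ if every subspace $W\le\FF^k$ of dimension at most $r$ satisfies
\[
 \Ex_{E\in\cE}\dim(W\cap\ker E)\le\eps\dim W,
 \quad\text{or equivalently}\quad
 \Ex_{E\in\cE}\dim E(W)\ge(1-\eps)\dim W.
\]
\end{definition}

\begin{fact}[Composition]\label{fact:compose}
If $\cE$ has loss $\eps$ and $\cE'$ has loss $\eps'$, then the family of all $|\cE||\cE'|$ compositions $E'E$ has loss $\eps+\eps'$.
\end{fact}
\begin{proof}
We have $\dim(W\cap\ker E'E)=\dim(W\cap\ker E)+\dim(E(W)\cap\ker E')$, and $\dim E(W)\le\dim W\le r$.
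\end{proof}

We quote the multiplicity Schwartz--Zippel lemma \cite{DKSS13}: if $\Delta\in\FF[X_1,\ldots,X_v]$ is nonzero and $S\subseteq\FF$ is finite, then the orders of vanishing of $\Delta$ at the points of $S^v$ sum to at most $|S|^{v-1}\deg\Delta$.

\begin{lemma}[Rank under evaluation]\label{lem:rank}
Let $P$ be a matrix over $\FF[X_1,\ldots,X_v]$ with entries of total degree at most $d$, and with rank at least $\rho$ over $\FF(X_1,\ldots,X_v)$. For every finite nonempty $S\subseteq\FF$,
\[
 \Ex_{x\in S^v}\rank P(x)\ge\Bigl(1-\frac d{|S|}\Bigr)\rho.
\]
\end{lemma}
\begin{proof}
Passing to a submatrix, assume that $P$ is $\rho\times\rho$ with determinant $\Delta\ne0$. If $P(x)$ has rank $\rho-u$, then invertible column operations over $\FF$ make $u$ columns of $P$ vanish at $x$, so $\Delta$ vanishes there to order at least $u$. Since $\deg\Delta\le d\rho$, the average of $u$ is at most $d\rho/|S|$.
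\end{proof}

\begin{lemma}[Folded Reed--Solomon maps]\label{lem:frs}
Let $h,t,n\ge1$, and let $K$ be a finite field with $|K|>\max\{h,nt\}$. There are explicit $K$-linear maps $E_0,\ldots,E_{n-1}\colon K^h\to K^t$ such that every $K$-subspace $U$ of dimension $1\le s\le t$ satisfies
\[
 \Ex_j\dim_KE_j(U)\ge\Bigl(1-\frac{h}{n(t-s+1)}\Bigr)s.
\]
\end{lemma}
\begin{proof}
Let $g$ generate $K^\times$, view $K^h$ as the polynomials of degree less than $h$, and put
\[
 E_j(f)=\bigl(f(g^{jt}),f(g^{jt+1}),\ldots,f(g^{jt+t-1})\bigr).
\]
Choose a basis $f_1,\ldots,f_s$ of $U$ consisting of monic polynomials of distinct degrees $d_1,\ldots,d_s$, and let $P(X)=(f_b(g^aX))_{0\le a<s,\,1\le b\le s}$. The coefficient of $X^{d_1+\cdots+d_s}$ in $\det P$ is the Vandermonde determinant $\det(g^{ad_b})$. It is nonzero because $g$ has order at least $h$.

For $0\le i\le t-s$, the matrix $P(g^{jt+i})$ consists of $s$ rows of the matrix of $E_j|_U$, so its rank is at most $\dim_KE_j(U)$. The $n(t-s+1)$ points $g^{jt+i}$ are distinct. Apply Lemma~\ref{lem:rank} to this set of points.
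\end{proof}

\section{Reducing the Ambient Dimension}

We first show that loss does not increase when we pass to a subfield.

\begin{lemma}[Restriction of scalars]\label{lem:subfield}
Let $K$ be a finite extension of $\FF_q$. A family $\cE$ of $K$-linear maps that has loss $\eps$ over $K$ also has loss $\eps$ over $\FF_q$.
\end{lemma}
\begin{proof}
Let $W$ be an $\FF_q$-subspace of dimension at most $r$. Its $K$-span $U$ has $\dim_KU\le r$. For each $\FF_q$-subspace $Y\le U$, define
\[
 \varphi(Y)=\Ex_{E\in\cE}\dim_{\FF_q}(Y\cap\ker E)-\eps\dim_{\FF_q}Y.
\]
Since $(Y+Z)\cap\ker E$ contains $(Y\cap\ker E)+(Z\cap\ker E)$, we have
\[
 \varphi(Y+Z)+\varphi(Y\cap Z)\ge\varphi(Y)+\varphi(Z).
\]
Hence the sum of two maximizers of $\varphi$ is a maximizer, and some maximizer $Y^*$ contains all the others. The kernels are $K$-subspaces, so $\varphi(cY^*)=\varphi(Y^*)$ for every $c\in K^\times$, and therefore $cY^*\subseteq Y^*$. Thus $Y^*$ is a $K$-subspace of $U$. For $K$-subspaces, dimensions over $\FF_q$ are $[K:\FF_q]$ times dimensions over $K$, so the hypothesis gives $\varphi(Y^*)\le0$. It follows that $\varphi(W)\le0$.
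\end{proof}

\begin{proposition}[Dimension reduction]\label{prop:reduce}
Let $k\ge r$, let $\ell$ be the least integer with $q^\ell>3mk$, and put $k'=\min\{k,2r\ell\}$. In time $\poly(k,q,m)$ one can construct a family of at most $3mk/k'$ linear maps $\FF_q^k\to\FF_q^{k'}$ with loss $1/m$.
\end{proposition}
\begin{proof}
If $k'=k$, take the identity map. Otherwise $k'=2r\ell<k$. Let $K=\FF_{q^\ell}$, so that $|K|\le3mkq$, and set
\[
 b=\lceil k/(r\ell)\rceil,\qquad h=rb,\qquad t=2r,\qquad n=mb.
\]
Then $h\le nt\le nk'\le2m(k+r\ell)\le3mk<|K|$. So $n\le3mk/k'$, and Lemma~\ref{lem:frs} applies. For $s\le r$ we have $h/(n(t-s+1))\le1/m$. The resulting maps $K^h\to K^{2r}$ thus have loss $1/m$ over $K$, and by Lemma~\ref{lem:subfield} also over $\FF_q$. Identify $K^{2r}$ with $\FF_q^{k'}$, and restrict the maps to a copy of $\FF_q^k$ in $K^h$, which exists because $h\ell\ge k$.
\end{proof}

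\section{Two Inner Constructions}

Both constructions in this section give $k\cdot\poly(m)$ maps with output dimension $r$. The first is efficient when $rk$ is small. The second applies when $k$ is polynomial in $r$ and $m$.

\subsection{A greedy construction}

\begin{proposition}\label{prop:greedy}
Let $k\ge r$. In time $q^{O(rk)}\poly(m)$ one can construct a family of $4m^2k$ linear maps $\FF_q^k\to\FF_q^r$ with loss $1/q+2/m$.
\end{proposition}
\begin{proof}
Let $z$ be a multiple of $1/(3m)$ in the interval $[q^{1/(2m)},q^{1/m}]$, whose length is at least $(\ln q)/(2m)>1/(3m)$. Put $\mu=1+(z-1)/q$.

Let $W$ have dimension $1\le s\le r$, and let $E\in\FF_q^{r\times k}$ be uniformly random. The images of a basis of $W$ are independent and uniform in $\FF_q^r$, and $\dim(W\cap\ker E)$ counts those that lie in the span of their predecessors. Given its predecessors, each does so with probability at most $1/q$. Hence
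\begin{equation}\label{eq:moment}
 \Ex_E z^{\dim(W\cap\ker E)}\le\mu^s.
\end{equation}

Having chosen $E_1,\ldots,E_j$, write $u_j(W)=\sum_{i\le j}\dim(W\cap\ker E_i)$ and
\[
 \Phi_j=\sum_{W:\ 1\le\dim W\le r}z^{u_j(W)}\bigl(q^{2k}\mu^j\bigr)^{-\dim W}.
\]
There are at most $q^{ks}$ subspaces of dimension $s$, so $\Phi_0\le\sum_{s\ge1}q^{-ks}\le1$. By \eqref{eq:moment}, some choice of $E_{j+1}$ gives $\Phi_{j+1}\le\Phi_j$. We find it by trying all $q^{rk}$ matrices, computing $\Phi_{j+1}$ in exact rational arithmetic. Running $n=4m^2k$ such steps takes the stated time.

At the end, every term of $\Phi_n$ is at most $1$. Taking logarithms,
\[
 \frac{u_n(W)}{n\dim W}\le\frac{2k\ln q}{n\ln z}+\frac{\ln\mu}{\ln z}\le\frac1m+\frac zq,
\]
where we used $\ln z\ge(\ln q)/(2m)$ for the first term, and $\ln\mu\le(z-1)/q$ and $\ln z\ge(z-1)/z$ for the second. Finally, $z/q\le(1/q)^{1-1/m}\le1/q+1/m$ by the weighted AM--GM inequality.
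\end{proof}

\subsection{A construction by field descent}

For a matrix $M$ over $K$ and a map $\lambda$ defined on $K$, let $\lambda(M)$ be the result of applying $\lambda$ to each entry.

\begin{lemma}[Field descent]\label{lem:descent}
Let $K/L$ be an extension of finite fields of degree $D$. There is an explicit family $\Lambda$ of $L$-linear maps $K\to L$ such that
\[
 \Ex_{\lambda\in\Lambda}\rank_L\lambda(M)\ge(1-\eta)\rank_KM
\]
for every matrix $M$ over $K$, with either of the following parameters:
\begin{enumerate}
 \item[(i)] $|\Lambda|=Dm$ and $\eta=1/m$, provided that $|L|\ge Dm$;
 \item[(ii)] $|\Lambda|=|K|/|L|$ and $\eta=1/|L|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $D=1$, use copies of the identity. Otherwise we choose a set $S\subseteq L$, a point $\omega\in K^v$, and an $L$-linear lift $c\mapsto p_c\in L[X_1,\ldots,X_v]$ with $p_c(\omega)=c$ for all $c\in K$.

For (i), take $v=1$ and $K=L(\omega)$, use polynomials of degree less than $D$, and let $|S|=Dm$. For (ii), take $v=D-1$ and a basis $1,\omega_1,\ldots,\omega_v$ of $K/L$, use polynomials of degree at most $1$, and let $S=L$.

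In both cases, $\Lambda$ consists of the maps $\lambda_x(c)=p_c(x)$ for $x\in S^v$. Lifting the entries of $M$ gives a polynomial matrix $P$ with $P(x)=\lambda_x(M)$ and $P(\omega)=M$. The last identity shows that $P$ has rank at least $\rank_KM$, and Lemma~\ref{lem:rank} completes the proof.
\end{proof}

\begin{proposition}\label{prop:descent}
Put $R=\max\{r,m\}$, and let $r\le k\le R^4$. In time $\poly(k,q,m)$ one can construct a family of at most $72m^3k$ linear maps $\FF_q^k\to\FF_q^r$ with loss $1/q+3/m$.
\end{proposition}
\begin{proof}
Let $L\supseteq\FF_q$ be the smallest field with $|L|\ge6R$, so that $|L|/q\le6R$. Let $K/L$ have degree $6$, and put $n=\lceil m^2k/R\rceil\le2m^2k/R$. Both $k$ and $nr$ are at most $2R^6<|K|$. So Lemma~\ref{lem:frs}, with $h=k$ and $t=r$, gives matrices $E_0,\ldots,E_{n-1}\in K^{r\times k}$.

Take $\Lambda$ from Lemma~\ref{lem:descent}(i) for $K/L$, and $\Lambda'$ from Lemma~\ref{lem:descent}(ii) for $L/\FF_q$. Our family consists of the matrices
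\[
 \lambda'(\lambda(E_j))\in\FF_q^{r\times k}
 \qquad(0\le j<n,\ \lambda\in\Lambda,\ \lambda'\in\Lambda').
\]
Its size is at most $(2m^2k/R)\cdot6m\cdot6R=72m^3k$.

Let the columns of $B\in\FF_q^{k\times s}$ be a basis of $W$, where $1\le s\le r$. They remain independent over $K$. Put $s'=\lceil(1-1/m)s\rceil$. The number $r-s'+1$ is at least $1$ and at least $r/m$, hence at least $R/m$. Lemma~\ref{lem:frs}, applied to the $K$-span of $s'$ columns of $B$, gives
\[
 \Ex_j\rank_K(E_jB)\ge\Bigl(1-\frac{km}{nR}\Bigr)s'\ge\Bigl(1-\frac1m\Bigr)^2s.
\]
Since $B$ has entries in $\FF_q$, and $\lambda,\lambda'$ are $\FF_q$-linear, we have $\lambda'(\lambda(E_j))B=\lambda'(\lambda(E_jB))$. By the choice of $\Lambda$ and $\Lambda'$, the average rank of this matrix is at least
\[
 \Bigl(1-\frac1q\Bigr)\Bigl(1-\frac1m\Bigr)^3s\ge\Bigl(1-\frac1q-\frac3m\Bigr)s.\qedhere
\]
\end{proof}

\section{Subspace Designs over Every Finite Field}

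\subsection{The concatenated construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lfloor4/\gamma\rfloor+1$, so that $4/m<\gamma$ and $m\le5/\gamma$, and put $R=\max\{r,m\}$. We construct at most $216m^4k$ maps $\FF_q^k\to\FF_q^r$ with loss $1/q+4/m$, in time $\poly(k,q,m)$.

Apply Proposition~\ref{prop:reduce} to pass from dimension $k$ to dimension $k_1$, where $r\le k_1\le2r\ell_1$ and $q^{\ell_1}\le3mkq$. We then compose further families, using Fact~\ref{fact:compose}.

\emph{Case 1: $k_1\le R^4$.} Compose with Proposition~\ref{prop:descent}. The loss is $1/q+4/m$, and the size is at most
\[
 \frac{3mk}{k_1}\cdot72m^3k_1=216m^4k.
\]

\emph{Case 2: $k_1>R^4$.} Apply Proposition~\ref{prop:reduce} again to pass from $k_1$ to $k_2$, and compose with Proposition~\ref{prop:greedy}. The loss is $1/q+4/m$, and the size is at most
\[
 \frac{3mk}{k_1}\cdot\frac{3mk_1}{k_2}\cdot4m^2k_2=36m^4k.
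\]
To bound the time of the greedy step, note that $r,m<k_1^{1/4}$. We have $k_2\le2r\ell_2$ with $\ell_2\le1+\log_2(3mk_1)=O(k_1^{1/4})$. Therefore
\[
 rk_2=O\bigl(r^2k_1^{1/4}\bigr)=O(k_1/r)=O(\ell_1),
\]
and so $q^{O(rk_2)}\le(3mkq)^{O(1)}$.

In either case, repeating the whole family does not change its loss, so we may assume that its size satisfies $m^4k\le n\le216m^4k$. Then $n=\Theta(k/\gamma^4)$ and the running time is $\poly(k,q,n)$. Let $\cH$ be the list of kernels. Each has codimension at most $r$, and the required inequality holds because $1/q+4/m<1/q+\gamma$.
\end{proof}

\subsection{Rank condensers, extractors and blocking sets}\label{sec:applications}

A family $\cE\subseteq\FF_q^{r\times k}$ is an \emph{$(r,\eps,\delta)$-lossy rank condenser} if, for each $M\in\FF_q^{k\times r}$ of rank $r$, at most a $\delta$ fraction of $E\in\cE$ have $\rank(EM)<(1-\eps)r$. When $\eps=0$, it is called an \emph{$(r,\delta)$-lossless rank extractor}.

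\begin{corollary}\label{cor:condensers}
Let $1\le r\le k$ and $\eps,\delta\in(0,1]$. Over $\FF_q$ there are explicit
\begin{enumerate}
 \item[(i)] $(r,\eps,\delta)$-lossy rank condensers of size $O\bigl(k/(\eps\delta-1/q)^4\bigr)$, if $q>1/(\eps\delta)$;
 \item[(ii)] $(r,\delta)$-lossless rank extractors of size $O\bigl(r^4k/(\delta-r/q)^4\bigr)$, if $q>r/\delta$.
\end{enumerate}
In both cases the fraction of bad maps is strictly less than $\delta$.
\end{corollary}
\begin{proof}
For the maps constructed above, $r-\rank(EM)$ has mean less than $(1/q+\gamma)r$. Apply Markov's inequality, with $\gamma=\eps\delta-1/q$ for (i) and $\gamma=\delta/r-1/q$ for (ii).
\end{proof}

A set of points of $\operatorname{PG}(k-1,q)$ is a \emph{strong $s$-blocking set} if each projective subspace of codimension $s$ is spanned by the points of the set that it contains. Fancsali and Sziklai \cite{FS16} showed that if every $M\in\FF_q^{k\times(s+1)}$ of rank $s+1$ has $EM$ invertible for some $E\in\cE\subseteq\FF_q^{(s+1)\times k}$, then the row spaces of the members of $\cE$ together form such a set. Corollary~\ref{cor:condensers}(ii), with $r=s+1$ and $\delta=1$, thus gives explicit strong $s$-blocking sets of size $O(s^8kq^s)$ whenever $q>s+1$ and $k\ge s+1$. The bound in \cite{CDG26} for this range is $O(s^5kq^{s+8})$.

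\end{document}
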